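\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\cc}{\mathbb C}
\newcommand{\z}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
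\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[Simple smooth modules over the BMS superalgebra]{Simple smooth modules over the N=1 BMS superalgebra without injectivity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple smooth modules over the N=1 Bondi-Metzner-Sachs (BMS) superalgebra at every central charge $(c_1,c_2)$, removing the injectivity conditions of Liu, Pei, Xia and Zhao. For $c_2\ne0$, such a module is either induced from a simple module over a finite-dimensional solvable Lie superalgebra, or belongs to a family parametrized by the simple modules over $\cA_n\otimes U(\sll)$, where $\cA_n$ is a Weyl algebra. For $c_2=0$, the list consists of Virasoro modules, induced modules, and a family obtained as socles of localized modules. The same results hold for the algebra $W(2,2)$.
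\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Smooth modules over the Virasoro algebra and its extensions are the modules over the associated vertex algebras. They include highest weight modules and Whittaker modules. Mazorchuk and Zhao \cite{MZ} showed that a simple smooth Virasoro module is either a highest weight module or is induced from a simple module over a finite-dimensional solvable Lie algebra. Similar results hold for the Neveu-Schwarz and Ramond algebras \cite{LPX,CYZ}, and the Heisenberg-Virasoro algebra was treated at nonzero level in \cite{TYZ}.

The BMS algebra, also known as $W(2,2)$ \cite{ZD}, extends the Virasoro algebra by commuting generators $M_n$ and a second central element ${\bf c}_2$. A large class of its simple smooth modules was constructed in \cite{CHS}. Its N=1 extension $\g$ arose in three-dimensional flat supergravity \cite{BDMT}.

Liu, Pei, Xia and Zhao \cite[Section 4]{LPXZ} classified the simple smooth $\g$-modules on which all the operators $M_0+\frac{n^2-1}{24}{\bf c}_2$, $n\ge1$, are injective. They left the removal of this condition as an open problem. Among the modules that violate it, the highest weight modules were determined by Jiang, Liu, Pei and Zhao \cite{JLPZ}. Recent work on related algebras, such as \cite{CLY}, still imposes conditions of this kind.

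In this paper we classify simple smooth $\g$-modules with no further hypothesis (Theorem \ref{main}). They fall into the six families below. Here $s$ is the order of the module, essentially the largest $n$ for which $M_n$ acts injectively. If $s=0$, then $h$ is the unique eigenvalue of $M_0$. For $c_2\neq0$ we put $h_p=\frac{1-p^2}{24}c_2$, and $S$ is an explicit polynomial in $M_{-1},\dots,M_{-p}$.

\begin{center}\small
\begin{tabular}{c|c|l|l}
 & $c_2$ & condition & parametrized by simple modules over\\ \hline
(F0) & $0$ & all $M_n,Q_r$ act as zero & the Virasoro algebra (smooth)\\
(F1) & any & $s>0$, or $s<0$ odd and $c_2=0$ & $\fa_{s,q}$, with $M_s$ injective\\
(F2) & any & $s=0$, all $h+\frac{n^2-1}{24}c_2\ne0$ & $\cA_q\otimes\cc[\ell]$\\
(F3) & $\ne0$ & $s=0$, $h=h_p$, $S$ injective & $\cA_{q-1}\otimes U(\mathfrak e)$, with $S$ injective\\
(F4) & $\ne0$ & $s=0$, $h=h_p$, $S$ locally nilpotent & $\cA_{q-1}\otimes U(\sll)$\\
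(F5) & $0$ & $s=-2k<0$ & $\cA_q\otimes\cC_k$ (admissible)
\end{tabular}
\end{center}

The Lie superalgebra $\fa_{s,q}$ is finite-dimensional and solvable, $\mathfrak e$ is a three-dimensional solvable Lie algebra, and $\cC_k$ is a localized enveloping algebra of another such Lie algebra. The modules in (F2), and those in (F1) with $s>0$, are the ones constructed in \cite{LPXZ}. The families (F3)--(F5) and (F1) with $s<0$ lie outside that classification. Family (F4) shows that the theorem of \cite{LPXZ} becomes false if its hypothesis is simply deleted, even for $c_2\ne0$ and even if highest weight modules and quotients of induced modules are allowed (Corollary \ref{dense}).

As in \cite{MZ,LPXZ}, a classification here means a reduction to simple modules over explicit finitely generated algebras. For $c_2\ne0$ our reduction is complete. For $c_2=0$ there is one qualification. In (F5) the parameter must satisfy a chain condition, which is necessary and sufficient but is tested in a $\g$-module built from the parameter. We do not know an equivalent condition on the parameter alone.

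Several ideas come from earlier work. The simplicity argument for induced modules is in the tradition of \cite{Bla,MZ,LPXZ}. The elements $S$ and $R$ of Lemma \ref{res} give the singular vectors of \cite{JLPZ}. Section 4 is modelled on Skryabin's equivalence \cite{Sk}, and the use of socles follows Block \cite{Blo}. The appearance of $\sll$ is suggested by the stabilizers of the exceptional Virasoro coadjoint orbits \cite{Wi,BO}.

The paper is organized as follows. Section 2 contains preliminary lemmas. Section 3 treats induced modules, and Section 4 constructs the families (F4) and (F5). Section 5 proves the classification and gives examples.

We write $\nn=\{0,1,2,\dots\}$ and $\z_+=\{1,2,\dots\}$. Modules and submodules are $\z_2$-graded, homomorphisms are even, and $[\,,]$ is the supercommutator. The space of vectors of $W$ killed by a set $T$ is denoted by $W^T$.

\section{Notations and preliminaries}

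\subsection{The order of a simple smooth module}

\begin{defi}[\cite{BDMT}]
The {\bf N=1 BMS superalgebra} $\g$ has a basis consisting of even elements $L_n,M_n$ $(n\in\z)$, odd elements $Q_r$ $(r\in\z+\frac12)$ and even central elements ${\bf c}_1,{\bf c}_2$, with
\begin{align*}
[L_m,L_n]&=(m-n)L_{m+n}+\tfrac{m^3-m}{12}\delta_{m+n,0}{\bf c}_1, &[L_m,Q_r]&=(\tfrac m2-r)Q_{m+r},\\
[L_m,M_n]&=(m-n)M_{m+n}+\tfrac{m^3-m}{12}\delta_{m+n,0}{\bf c}_2, &[M_m,M_n]&=[M_m,Q_r]=0,\\
[Q_r,Q_{r'}]&=2M_{r+r'}+\tfrac{4r^2-1}{12}\delta_{r+r',0}{\bf c}_2.
\end{align*}
\end{defi}

Let $\g_+$ be the span of the basis elements $L_n,M_n,Q_r$ with positive index. A module is {\bf smooth} if each vector is killed by all of these with large enough index. It suffices to check this on generators. Let $\fn$ be the ideal spanned by all $M_n$, $Q_r$ and ${\bf c}_2$, and let $\fb=\fn+\cc{\bf c}_1+\sum_{n\ge0}\cc L_n$.

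By Dixmier's version of Schur's lemma, ${\bf c}_1,{\bf c}_2$ act on a simple module by scalars $c_1,c_2$. We fix these scalars and consider only modules over $U=U(\g)/({\bf c}_1-c_1,{\bf c}_2-c_2)$. For a subalgebra $\mathfrak k\subset\g$, the symbol $U(\mathfrak k)$ denotes the image of its enveloping algebra in $U$. The algebra $\cM=\cc[M_n:n\in\z]$ is central in $U(\fn)$, and each $\ad L_n$ is a derivation of $\cM$. An element $u$ has {\bf weight} $j$ if $[L_0,u]=ju$.

\begin{lemm}\label{dich}
Let $W$ be a simple smooth module.
\begin{itemize}
\item[(a)] Each $x\in\cM$ acts on $W$ either injectively or locally nilpotently.
\item[(b)] Let $T$ consist of all $M_n$ with $n$ greater than a given integer and finitely many other elements of $\cM$. If each element of $T$ acts locally nilpotently, then $W^T\ne0$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) The derivation $\ad x$ kills $\fn$ and maps each $L_n$ into $\cM$, so it is locally nilpotent on $U$. Hence the vectors killed by a power of $x$ form a submodule.

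(b) The elements of $T$ commute, and all but finitely many of them kill a given vector $v\ne0$. A monomial in $T$ of maximal length that does not kill $v$ sends it into $W^T$.
\end{proof}

\begin{lemm}\label{nil}
Let $c_2=0$ and let $W$ be a simple smooth module on which every $M_n$ is locally nilpotent. Then $\fn W=0$.
\end{lemm}

\begin{proof}
Define the size of a word in the $L_n,M_n,Q_r$ as the sum of the absolute values of its indices. Since $c_2=0$, moving a letter $M$ to the right produces words with the same number of letters $M$ and no larger size.

Suppose $M_jv\ne0$ for a homogeneous $v$. Then $v=xv$ for some $x\in UM_j$. Write $x$ as a combination of words that end in $M_j$ and have size at most $C\in\z_+$. By Lemma \ref{dich}(b), there is a homogeneous $w\neq0$ killed by all $M_n$ with $n\ge-C$. Write $v=uw$, where $u$ is a combination of words of size at most $C'$. For $m>C'$, the element $x^mu$ is a combination of words of size less than $m(C+1)$ that end in at least $m$ letters $M$. One of these letters has index of absolute value at most $C$. Thus $v=x^muw=0$, a contradiction.

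So all $M_n$ act as zero, and the $Q_r$ anticommute on $W$ and have square zero. If $Q_jv\ne0$, write $v=xv$ with $x\in UQ_j$, again with words of size at most $C$. On $W$, the element $x^m$ acts as a combination of words of size at most $mC$ that end in at least $m$ distinct letters $Q$. Such a word has size at least $m^2/4$. Hence $v=x^mv=0$ for $m>4C$, again a contradiction.
\end{proof}

\begin{defi}
Let $W$ be a simple smooth module with $\fn W\ne0$. If $c_2=0$, the {\bf order} $s$ of $W$ is the largest integer $n$ such that $M_n$ is injective on $W$. It exists by Lemmas \ref{dich} and \ref{nil}. If $c_2\ne0$, the order is the largest positive such $n$, and is $0$ if there is none.
\end{defi}

\subsection{Two lemmas on monomials}

Let $Z$ be a graded subspace of a module, and let $(y_i)$ be an ordered family of homogeneous elements of $\g$. Put $Z[y]=\sum_\alpha y^\alpha Z$, where $y^\alpha$ runs over the ordered monomials in which odd elements are not repeated.

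\begin{lemm}\label{span}
If the $y_i$ lie in a subalgebra $\mathfrak k$ and $\mathfrak kZ\subset Z+\sum_iy_iZ$, then $U(\mathfrak k)Z=Z[y]$.
\end{lemm}

\begin{proof}
Filter $U(\mathfrak k)Z$ by the PBW filtration of $U(\mathfrak k)$. The associated graded module is generated by $Z$ over the supersymmetric algebra of $\mathfrak k$, and in it $\mathfrak kZ=\sum_iy_iZ$. Hence it is generated by $Z$ over the subalgebra generated by the $y_i$.
\end{proof}

\begin{lemm}\label{tri}
Let $s\in\z$, and let $(x_i,y_i)$ be a family indexed by a subset of $\frac12\z_+$, of one of the following kinds:
\begin{itemize}
\item[(M)] $x_i=L_i$ and $y_i=M_{s-i}$;
\item[(Q)] $x_i=Q_{s/2+i}$ and $y_i=Q_{s/2-i}$;
\item[(L)] $x_i\in\cM$ and $y_i=L_{-i}$, where $Z$ is $\cM$-stable.
\end{itemize}
Assume that $x_iZ=0$, that $[x_i,y_j]Z=0$ for $j<i$, and that $[x_i,y_i]$ maps $Z$ injectively into itself. Then $Z[y]\cong\bigoplus_\alpha y^\alpha\otimes Z$. Every nonzero vector of $Z[y]$ is sent to a nonzero vector of $Z$ by a product of $x_i$'s, and $Z$ is the common kernel of the $x_i$ in $Z[y]$.
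\end{lemm}

\begin{proof}
Let $w=\sum y^\alpha z_\alpha$ be a formal sum whose longest monomials have length $d\ge1$. We show that some $x_iw$ is given by a nonzero formal sum of smaller length. All assertions then follow by induction on $d$.

In cases (M) and (Q), let $i$ be the largest index occurring in $w$. The brackets $[x_i,y_j]$ lie in $\cM$ and commute with all the $y$'s. Hence
\begin{equation}\label{der}
x_iw=\sum_\alpha\pm\alpha_i\,y^{\alpha-\epsilon_i}[x_i,y_i]z_\alpha ,
\end{equation}
where $y^{\alpha-\epsilon_i}$ is $y^\alpha$ with one factor $y_i$ removed.

In case (L), let $i$ be the largest index occurring in a monomial of length $d$. Moving $x_i$ to the right writes $x_iy^\alpha z_\alpha$ as a sum of proper subwords of $y^\alpha$ applied to vectors of $\cM z_\alpha\subset Z$. The part of $x_iw$ of length $d-1$ is the sum \eqref{der} restricted to $|\alpha|=d$, which is nonzero.
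\end{proof}

\subsection{Resonant weights}\label{secres}

In this subsection $c_2\ne0$ and $p\in\z_+$. Put $h_p=\frac{1-p^2}{24}c_2$ and $\phi(n)=\frac{c_2}{12}(n^2-p^2)$. Let $I_0$ be the ideal of $\cM$ generated by $M_0-h_p$ and the $M_n$ with $n>0$. It is stable under $\ad L_n$ for $n\ge0$. Write $\equiv$ for congruence modulo $I_0$. For $i,r>0$ we have
\begin{equation}\label{trires}
\begin{aligned}
[M_i,L_{-j}]&\equiv0\quad(j<i),&\qquad [M_i,L_{-i}]&\equiv i\phi(i),\\
[Q_r,Q_{-r'}]&\equiv0\quad(r'<r),& [Q_r,Q_{-r}]&\equiv\phi(2r).
\end{aligned}
\end{equation}
Among the positive integers, $\phi$ vanishes only at $p$. So, starting from $a_p=1$, we can solve successively for polynomials $a_j\in\cc[M_{-1},M_{-2},\dots]$ of weight $p-j$ such that
\[
\xi=\sum_{j=1}^pL_{-j}a_j\qquad\text{satisfies}\qquad[M_i,\xi]\equiv0\quad\text{for all }i>0 .
\]
Define
\[
S=\tfrac1p[M_0,\xi]=\tfrac1p\sum_{j=1}^pjM_{-j}a_j\ \in\ M_{-p}+\cc[M_{-1},\dots,M_{1-p}],\qquad I=I_0+\cM S .
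\]
For example, $S=M_{-1}$ if $p=1$, and $S=M_{-2}+\frac6{c_2}M_{-1}^2$ if $p=2$.

\begin{lemm}\label{res}
\begin{itemize}
\item[(a)] We have $[L_n,S]\equiv0$ for $n>0$, and $[\xi,I]\subset I$.
\item[(b)] There is $x_p\in I_0$ with $[x_p,L_{-j}]\equiv0$ for $0<j<p$ and $[x_p,L_{-p}]\equiv pS$.
\item[(c)] If $p$ is odd, there is an element $R\in Q_{-p/2}+\sum_{0<r<p/2}\cM Q_{-r}$ of weight $p/2$ such that $R^2=S$ and, for all $r,n>0$,
\[
[Q_r,R]\equiv0,\qquad [L_n,R]\in\sum_{r'>0}\cM Q_{r'}+\sum_{r'}I_0Q_{r'} .
\]
\end{itemize}
\end{lemm}

\begin{proof}
(a) Let $n>0$ and $\eta=[L_n,\xi]$. Then $\eta=\sum_{j<p}L_{-j}u_j+u$ with $u_j,u\in\cM$. The Jacobi identity gives $[M_i,\eta]\equiv0$ for $i>0$. Taking $i=p-1,\dots,1$ and using \eqref{trires}, we get $u_j\in I_0$ for $0<j<p$. So on $\cM$, modulo $I_0$, the derivation $\ad\eta$ is an $\cM$-combination of the $\ad L_m$ with $m\ge0$. Therefore
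\[
p[L_n,S]=n[M_n,\xi]+[M_0,\eta]\equiv0 .
\]
It follows that $I$ is stable under $\ad L_m$ for $m\ge0$, and under $\ad\eta$. Also $[\xi,I_0]\subset I$, by the definitions of $\xi$ and $S$. Hence
\[
[L_n,[\xi,S]]=[\eta,S]+[\xi,[L_n,S]]\in I .
\]
Now $\cM/I=\cc[M_{-j}:j>0,\ j\ne p]$. On polynomials whose highest variable is $M_{-j}$, the operator $\ad L_j$ acts as $j\phi(j)\,\partial/\partial M_{-j}$. So only the constants in $\cM/I$ are killed by all $\ad L_n$, $n>0$. Since $[\xi,S]$ has weight $2p$, it lies in $I$.

(b) By \eqref{trires} we can choose $v_1,\dots,v_{p-1}\in\cM$ successively so that $x_p=M_0-h_p+\sum_iv_iM_i$ satisfies $[x_p,L_{-j}]\equiv0$ for $0<j<p$. Then $[x_p,L_{-p}]\equiv[x_p,\xi]\equiv[M_0,\xi]=pS$.

(c) By \eqref{trires} there is an $R$ of the stated form and weight, with coefficients in $\cc[M_{-1},M_{-2},\dots]$, such that $[Q_r,R]\equiv0$ for all $r>0$. For $n>0$ write $[L_n,R]=\sum_{r<p/2}u_rQ_{-r}$ with $u_r\in\cM$. The Jacobi identity gives $[Q_r,[L_n,R]]\equiv0$ for $r>0$. Hence $u_r\in I_0$ for $0<r<p/2$, which is the assertion about $[L_n,R]$. It implies $[L_n,R^2]=[[L_n,R],R]\equiv0$. Thus $R^2-S$ is a polynomial of weight $p$ in $M_{-1},\dots,M_{1-p}$ whose class in $\cM/I$ is killed by all $\ad L_n$, $n>0$. It is therefore zero.
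\end{proof}

\section{Induced smooth modules}

Let $s\in\z$ and $q\in\nn$, with $s\ge0$ if $c_2\ne0$. Set
\begin{align*}
\fp=\fp_{s,q}&=\operatorname{span}\{L_n\ (n\ge0),\ M_n\ (n\ge s-q),\ Q_r\ (r\ge s/2),\ {\bf c}_1,\ {\bf c}_2\},\\
\fu=\fu_{s,q}&=\operatorname{span}\{L_n\ (n>q),\ M_n\ (n>s),\ Q_r\ (r>s/2)\},
\end{align*}
and adjoin ${\bf c}_2$ to $\fu$ if $s<0$. Then $\fu$ is an ideal of the subalgebra $\fp$, and $\fa_{s,q}=\fp/\fu$ is finite-dimensional and solvable. The algebra $\fp_{0,q}$ is the algebra $\g^{(0,-q)}$ of \cite{LPXZ}. For an $\fa_{s,q}$-module $V$, the module $\Ind V=\Ind_\fp^\g V$ is smooth.

For $j<i$, each of the brackets $[L_i,M_{s-j}]$, $[Q_{s/2+i},Q_{s/2-j}]$ and $[M_{s+i},L_{-j}]$ is a multiple of $M_{s+i-j}$. For $j=i$ we have
\begin{equation}\label{diag}
\begin{aligned}
[L_i,M_{s-i}]&=(2i-s)M_s+\delta_{s,0}\tfrac{i^3-i}{12}c_2,\\
[Q_{s/2+i},Q_{s/2-i}]&=2M_s+\delta_{s,0}\tfrac{4i^2-1}{12}c_2,\\
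[M_{s+i},L_{-i}]&=(2i+s)M_s+\delta_{s,0}\tfrac{i^3-i}{12}c_2 .
\end{aligned}
\end{equation}

\begin{defi}\label{reg}
An $\fa_{s,q}$-module $V$ is {\bf regular} if one of the following holds.
\begin{itemize}
\item[(F1)] $s\notin-2\nn$, the operator $M_s$ is injective on $V$, and $q\ge s/2$ if $s$ is even.
\item[(F2)] $s=0$, and $M_0+\frac{n^2-1}{24}c_2$ is injective on $V$ for all $n\in\z_+$.
\item[(F3)] $s=0$, $c_2\ne0$, $q\ge p\ge1$, the operator $M_0$ acts as $h_p$, and $S$ is injective on $V$. If $p$ is odd, we also require $V$ to be purely even.
\end{itemize}
\end{defi}

\begin{theo}\label{ind}
Let $V\ne0$ be a regular $\fa_{s,q}$-module.
\begin{itemize}
\item[(i)] Every nonzero submodule of $\Ind V$ meets $V$. Hence $\Ind V$ is simple if and only if $V$ is simple.
\item[(ii)] In cases {\rm(F1)} and {\rm(F2)}, $V=(\Ind V)^\fu$. In case {\rm(F3)}, $V$ is the space of vectors killed by $\fu$ and $M_0-h_p$ if $p$ is even, and is the even part of this space if $p$ is odd.
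\item[(iii)] If $V$ is a $\fp$-submodule of a simple module $W$, then $W\cong\Ind V$.
\end{itemize}
\end{theo}

\begin{proof}
By the PBW theorem, $\Ind V$ is built in three steps:
\[
V_1=V[M_{s-i}:i>q],\qquad V_2=V_1[Q_r:r<s/2],\qquad \Ind V=V_2[L_{-i}:i>0].
\]
The spaces $V_1$ and $V_2$ are $\cM$-stable. Over $\cc[M_n:n\ge s-q]$ they are direct sums of copies of $V$. The $Q_r$ with $r>s/2$ kill $V_1$.

In cases (F1) and (F2), formulas \eqref{diag} show that Lemma \ref{tri} applies to all three steps, with $x_i=M_{s+i}$ in the last one. This gives the first assertion of (i), and (ii).

In case (F3), Lemma \ref{tri} applies to the first step because $q\ge p$. It applies to the last step with $x_i=M_i$ for $i\ne p$ and with $x_p$ from Lemma \ref{res}(b). If $p$ is even, it also applies to the second step.

Let $p$ be odd, and put $Z=V_1\oplus RV_1$. The two summands are the even and odd parts of $Z$. By Lemma \ref{res}(c), $Z$ is stable under $\cM$ and $R$ and is killed by the $Q_r$ with $r>0$. Lemma \ref{span} gives $V_2=Z[Q_{-r}:r>0,\ r\ne p/2]$, and Lemma \ref{tri} applies to this extension. This proves (ii). A nonzero submodule meets $Z$ and, being graded, meets $V_1$ or $RV_1$. Since $R^2=S$ is injective on $V_1$, it meets $V_1$, and hence $V$.

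The rest of (i) follows because induction is exact and faithful. In (iii), the natural map $\Ind V\to W$ is surjective, and its kernel does not meet $V$.
\end{proof}

\section{Two exceptional families}

The argument of Section 3 breaks down in two situations, in each of which one operator $L_{-\kappa}$ has no partner $x_\kappa$. We treat them together.

\begin{itemize}
\item[(F4)] Here $c_2\ne0$, $s=0$, $\kappa=p$ and $q\ge p$. Put $\cU=U$, $K=\cc$ and $\Gamma=\z_+\setminus\{p\}$. Take $I$ and $\xi$ from Section \ref{secres}.
\item[(F5)] Here $c_2=0$, $s=-2k$, $\kappa=k\ge1$ and $q\ge0$. Put $\cU=U[M_s^{-1}]$, $K=\cc[M_s^{\pm1}]$ and $\Gamma=\z_+$. The symbols $\cM$, $U(\fn)$, $U(\fp)$, $U(\fb)$ now denote the localizations at $M_s$. Let $I\subset\cM$ be the ideal generated by the $M_n$ with $n>s$.
\end{itemize}

The localizations in (F5) exist because $M_s$ is not a zero divisor and $\ad M_s$ is locally nilpotent. Lemmas \ref{span} and \ref{tri} remain valid when $Z$ is stable under $K$. In (F5), the last line of \eqref{diag} is a unit for $i\ne k$ and is zero for $i=k$. So we can again solve for an element $\xi=\sum_{j=1}^\kappa L_{-j}a_j$ of weight $\kappa$, with $a_j\in\cM$ and $a_\kappa=1$, such that $[\xi,I]\subset I$.

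We refer to (F4) with $p$ odd as the {\bf odd case}. All mentions of $R$, and all exclusions of the indices $\pm p/2$, apply only to that case.

Put $X_j=M_{s-j}$ for $j\in\Gamma$, and
\[
\Lambda=\cM/I=K[X_j:j\in\Gamma],\qquad\Lambda_q=K[X_j:j\in\Gamma,\ j\le q].
\]
In $\Lambda$ we have $[L_m,X_j]=0$ for $m>j$, while $[L_j,X_j]$ is a unit of $K$.

\subsection{Reduction to an algebra of invariants}

Let $J$ be the left ideal of $\cU$ generated by $\fu$, $I$ and $R$. Let $\cY=\cU/J$, with generator $\one$. The space
\[
\cH=\cY^J=\{u\in\cU:Ju\subset J\}/J
\]
is an algebra. It acts on $\cY$ from the right, and on $W^J$ from the left for every $\cU$-module $W$. By Lemma \ref{res}, $[\fp,J]\subset J$, so $\cB=U(\fp)\one$ is a subalgebra of $\cH$. It is purely even.

For a $\cB$-submodule $V\subset W^J$, define
\[
V_1=V[M_{s-i}:i>q],\qquad V_2=V_1[Q_r:r<s/2,\ r\ne-p/2],\qquad V_3=V_2[L_{-i}:i>0,\ i\ne\kappa].
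\]
We have $V_1=\cM V$. Lemma \ref{span} gives $V_2=U(\fn)V=U(\fb)V$, and $I$ kills $V_2$. By \eqref{diag}, Lemma \ref{tri} applies to all three steps, with $x_i=M_{s+i}$ in the last one. Thus $V_3\cong\bigoplus_\alpha y^\alpha\otimes V$ for the evident monomials $y^\alpha$, and
\begin{equation}\label{kernels}
V_2=V_3^{\{M_n:\,n>s\}},\qquad V_1=V_2^{\{Q_r:\,r>s/2,\ r\ne p/2\}},\qquad V=V_1^{\{L_n:\,n>q\}} .
\end{equation}
For $W=\cY$ and $V=\cB$ we write $\cB_1,\cB_2,\cB_3$ for these spaces.

\begin{lemm}\label{pbw}
We have $\cY\cong\bigoplus_\alpha L^\alpha\otimes\cB_2$, where $L^\alpha$ runs over the ordered monomials in all $L_{-i}$, $i>0$. The ordered monomials in $L_0,\dots,L_q$ form a basis of $\cB$ over $\Lambda_q$.
\end{lemm}

\begin{proof}
The first claim follows from the PBW theorem, since $J$ is generated by elements of $U(\fb)$.

Let $B$ be $U(\fp)$ modulo the two-sided ideal generated by $\fu$ and, in (F4), by $M_0-h_p$ and $S$. By the PBW theorem and Lemma \ref{res}(a), $B$ has the stated basis. It maps onto $\cB$. For injectivity, it suffices to embed $B$ in a $U(\fb)$-module in which the generators of $J$ kill $1\in B$. Outside the odd case, $E=\Ind_\fp^\fb B$ is such a module.

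In the odd case, put $E_1=\cM B\subset E$. By parity $E_1\cap RE_1=0$, and Lemma \ref{tri} applies to $(E_1\oplus RE_1)[Q_{-r}:r>0,\ r\ne p/2]$. The space $RE_1$ is stable under $\cM$ and the $L_n$ with $n\ge0$. It is killed by $R$ and by the $Q_r$ with $r>0$. By Lemma \ref{span}, $(RE_1)[Q_{-r}:r>0,\ r\ne p/2]$ is a $\fb$-submodule of $E$. It contains $R\cdot1$ and does not meet $E_1$, so the quotient of $E$ by it is the required module.
\end{proof}

The spaces
\[
\cD=U(\fn)+\sum_{m\in\z}\cM L_m,\qquad\cD_+=U(\fn)+\sum_{m\ge0}\cM L_m
\]
are closed under $[\,,]$, because $\cM$ is central in $U(\fn)$. By Lemma \ref{pbw},
\begin{equation}\label{Ddec}
\cD\one=\bigoplus_{i>0}L_{-i}\Lambda\one\ \oplus\ U(\fn)\one\ \oplus\ \bigoplus_{m=0}^q\Lambda L_m\one .
\end{equation}
Put $P=\Lambda_q\one+\sum_{m=0}^q\Lambda_qL_m\one$. Then $\cD\one\cap\cB=P$ and $\cD\one\cap\cB_1=P[X_j:j>q]$. Since $a_\kappa=1$, the following brackets involve no $L_{-i}$ with $i\ge\kappa$:
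\begin{equation}\label{bracket}
[b,u]\one\in\cD\one\cap\cB_3\qquad\text{for }b\in\cM+\sum_{m>0}\cM L_m,\quad u\in\xi+\cD_+ .
\end{equation}

\begin{lemm}\label{F}
The algebra $\cH$ contains an even element $F\in(\xi+\cD_+)\one$ of weight $\kappa$.
\end{lemm}

\begin{proof}
Every vector in $(\xi+\cD_+)\one$ is killed by $I$. We start with $w=\xi\one$ and correct it in two steps.

{\bf Step 1.} The vector $w$ is killed by $Q_r$ for large $r$. Run downwards through the remaining $r>s/2$, $r\ne p/2$, and replace $w$ by
\[
w-d_r^{-1}Q_{s-r}Q_rw,
\]
where $d_r\in K$ is the unit congruent to $[Q_r,Q_{s-r}]$ modulo $I$. The new vector is killed by $Q_r$, and by each $Q_{r'}$ with $r'>r$ that killed the old one. It is still even and lies in $(\xi+U(\fn))\one$, because $[U(\fn),\xi]\subset U(\fn)$.

In the odd case, the resulting vectors $Q_{p/2}w$ and $Rw$ lie in $\cB_2$ and are killed by all $Q_r$ with $r>0$, $r\ne p/2$. By \eqref{kernels} they lie in $\cB_1$. They are odd and $\cB_1$ is even, so they vanish. In all cases, $w$ is now killed by $I$, by $R$ and by all $Q_r$ with $r>s/2$.

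{\bf Step 2.} Let $n>q$, and suppose that $L_mw=0$ for all $m>n$. This holds for large $n$. The vector $L_nw$ is killed by $I$, by the $Q_r$ with $r>s/2$, and by the $L_m$ with $m>n$. By \eqref{bracket} and \eqref{kernels} it lies in $P[X_j:j>q]$, and by \eqref{der} it lies in $P[X_{q+1},\dots,X_n]$.

On this last space, $L_m$ acts as zero for $m>n$, and $L_n$ acts as a unit of $K$ times $\partial/\partial X_n$. So the space contains a vector $w'$ with $L_nw'=L_nw$. Replace $w$ by $w-w'$. This preserves the conclusion of Step 1, and the new vector is killed by all $L_m$ with $m\ge n$.

After the step $n=q+1$ we have $w\in\cH$. Since $J$ is graded by weight, we may take for $F$ the component of $w$ of weight $\kappa$.
\end{proof}

For an $\cH$-module $N$, put $W(N)=\cY\otimes_\cH N$.

\begin{prop}\label{skr}
The algebra $\cH$ is generated by $\cB$ and $F$. For every $\cH$-module $N$, the module $W(N)=N_3$ is smooth and $W(N)^J=N$. The map $N\mapsto W(N)$ is a bijection from the isomorphism classes of simple $\cH$-modules to those of simple $\cU$-modules $W$ with $W^J\ne0$.
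\end{prop}

\begin{proof}
Let $\cH'$ be the subalgebra generated by $\cB$ and $F$, and let $V\subset W^J$ be an $\cH'$-submodule. Then $\xi V\subset FV+U(\fb)V\subset V_2$. Since $[\xi,U(\fn)]\subset U(\fn)$, we get $\xi V_2\subset V_2$. Hence
\[
L_{-\kappa}V_2\subset V_2+\sum_{0<j<\kappa}L_{-j}V_2,
\]
and Lemma \ref{span} gives $\cU V=V_3$. By \eqref{kernels}, $(\cU V)^J=V$.

Take $W=\cY$ and $V=\cH'$. We obtain $\cH=\cH'$, and we see that $\cY$ is a free right $\cH$-module on the monomials $y^\alpha\one$. So $W(N)=\bigoplus_\alpha y^\alpha\otimes N=N_3$ and $W(N)^J=N$. This module is smooth, since it is generated over $U$ by $N$.

By Lemma \ref{tri}, every nonzero submodule of $W(N)$ meets $N$. So $W(N)$ is simple if and only if $N$ is simple. If $W$ is simple and $N=W^J\ne0$, then the natural map $W(N)\to W$ is surjective and its kernel does not meet $N$.
\end{proof}

\subsection{The structure of $\cH$}

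Let $\cA_n$ be the Weyl algebra in $n$ pairs of variables, with $\cA_0=\cc$. Let $\cC_k$ be the algebra generated by $t^{\pm1},\ell,f$ subject to
\[
[\ell,t]=2kt,\qquad[\ell,f]=kf,\qquad[t,f]=0 .
\]

\begin{theo}\label{H}
In case {\rm(F4)}, $\cH\cong\cA_{q-1}\otimes U(\sll)$. In case {\rm(F5)}, $\cH\cong\cA_q\otimes\cC_k$, with $M_s$ corresponding to $t$.
\end{theo}

\begin{proof}
We compute in $\cH$. The indices $i,j$ run over the elements of $\Gamma$ that are at most $q$.

{\bf Step 1: the algebra $\cB$.} The Lie algebra $\mathfrak d=\bigoplus_{m=1}^q\Lambda_qL_m$ acts on $\Lambda_q$ by $K$-linear derivations. The matrix $([L_i,X_j])$ is triangular with units on the diagonal. So there are unique $\partial_j\in\sum_i\Lambda_qL_i$ with $[\partial_j,X_i]=\delta_{ij}$, and $\partial_j$ has weight $s-j$.

In (F5) the $\partial_j$ form a $\Lambda_q$-basis of $\mathfrak d$. They commute, because their brackets act as zero on $\Lambda_q$.

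In (F4) put $e=L_p-\sum_j[L_p,X_j]\partial_j$, an element of weight $-p$. The $\partial_j$ and $e$ form a $\Lambda_q$-basis of $\mathfrak d$, and the centralizer of $\Lambda_q$ in $\mathfrak d$ is $\Lambda_qe$. As $\Lambda_q$ has no negative weights, we have $e\in L_p+\sum_{m>p}\Lambda_qL_m$ and $[\partial_j,e]=0$. Write $[\partial_i,\partial_j]=\omega_{ij}e$. The Jacobi identity says that $(\omega_{ij})$ is a closed polynomial $2$-form. Hence $\omega_{ij}=[\partial_i,b_j]-[\partial_j,b_i]$ for some $b_j\in\Lambda_q$ of weight $p-j$. After replacing $\partial_j$ by $\partial_j-b_je$, the $\partial_j$ commute.

In both cases, let $\cA$ be the Weyl algebra generated by the $X_j$ and $\partial_j$, and put
\[
\ell=L_0-\sum_j(j-s)X_j\partial_j .
\]
Then $\ell$ commutes with $\cA$, and $\ad\ell=\ad L_0$ on the centralizer of $\cA$. The elements $\ell$, $\partial_j$ and, in (F4), $e$ form a $\Lambda_q$-basis of $\bigoplus_{m=0}^q\Lambda_qL_m$. By Lemma \ref{pbw}, their ordered monomials form a $\Lambda_q$-basis of $\cB$. So $\cB=\cA\otimes\cB_0$, where $\cB_0$ has the basis $\ell^ae^b$ in (F4), and the basis $M_s^b\ell^a$ with $b\in\z$ in (F5).

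{\bf Step 2: correcting $F$.} By \eqref{bracket} and \eqref{kernels}, we have $[\mathfrak d,F]\subset P$ and $[\Lambda_q,F]\subset\Lambda_q$. Replacing $F$ by $F-\sum_j[F,X_j]\partial_j$, we may assume that $F$ commutes with every $X_j$.

Then $[\partial_j,F]\in P$ also commutes with every $X_i$. So it lies in $P'=\Lambda_q+\Lambda_q\ell+\Lambda_qe$, where the last summand is omitted in (F5). On $P'$, the operator $\ad\partial_i$ differentiates the coefficients with respect to $X_i$. Since $[\partial_i,[\partial_j,F]]=[\partial_j,[\partial_i,F]]$, there is $b\in P'$ of weight $\kappa$ with $[\partial_j,b]=[\partial_j,F]$ for all $j$. The element $f=F-b$ commutes with $\cA$, lies in $(\xi+\cD_+)\one$, and satisfies $[\ell,f]=\kappa f$.

{\bf Step 3: the remaining relation.} In (F5), $[f,M_s]$ lies in $\Lambda_q$ and commutes with $\cA$, so it lies in $K$. Its weight is $3k$, while the weights of $K$ are multiples of $2k$. Thus $[f,M_s]=0$, and $M_s,\ell,f$ satisfy the relations of $\cC_k$.

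In (F4), $[e,f]$ lies in $P$, commutes with $\cA$ and has weight $0$. So $[e,f]=\alpha\ell+\beta$ with $\alpha,\beta\in\cc$, and $\alpha$ is the coefficient of $L_0$ in the decomposition \eqref{Ddec}. Choose homogeneous representatives
\[
e=\sum_{m\ge p}g_mL_m,\qquad f=\sum_{n\ge-p}u_nL_n+u,
\]
with $g_m,u_n\in\cM$, $g_p=u_{-p}=1$ and $u\in U(\fn)$. The coefficient of $L_0$ in their bracket is $2p+[e,u_0]$ modulo $I$. The class of $u_0$ in $\Lambda$ has weight $p\le q$, so it lies in $\Lambda_q$ and commutes with $e$. Hence $\alpha=2p$, and
\begin{equation}\label{sl2}
[\ell,e]=-pe,\qquad[\ell,f]=pf,\qquad[e,f]=2p\ell+\beta .
\end{equation}
Therefore $\bigl(e,\ -p^{-2}(2p\ell+\beta),\ -p^{-2}f\bigr)$ is an $\sll$-triple.

{\bf Step 4: independence.} We now have a homomorphism onto $\cH$ from $\cA\otimes U(\sll)$, respectively $\cA\otimes\cC_k$. The source is $\bigoplus_{n\ge0}f^n(\cA\otimes\cB_0)$.

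Filter $\cY=\bigoplus_\alpha L^\alpha\otimes\cB_2$ by the length of $L^\alpha$. The algebra $U(\fb)$ preserves this filtration. On the associated graded space $\cc[L_{-1},L_{-2},\dots]\otimes\cB_2$, a representative of $f$ in $\xi+\cD_+$ acts as multiplication by $\sum_jL_{-j}a_j$. This is injective, because it is monic in $L_{-\kappa}$. So $f^nb$ has length exactly $n$ for $0\ne b\in\cB$, and the homomorphism is injective.
\end{proof}

We fix these isomorphisms from now on.

\begin{rema}\label{weyl}
Step 1 also applies to the regular modules with $s=0$. If $h+\frac{n^2-1}{24}c_2\ne0$ for all $n\in\z_+$, take $K=\cc$ and $\Gamma=\z_+$. This gives $U(\fa_{0,q})/(M_0-h)\cong\cA_q\otimes\cc[\ell]$. In case (F3), take $K=\cc[S]$ and $\Gamma=\z_+\setminus\{p\}$. This gives $U(\fa_{0,q})/(M_0-h_p)\cong\cA_{q-1}\otimes U(\mathfrak e)$, where $\mathfrak e$ has the basis $\ell,e,S$ with $[\ell,e]=-pe$, $[\ell,S]=pS$ and $[e,S]=0$. In both quotients the central charge is fixed.
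\end{rema}

\subsection{Passing from $\cU$ to $\g$ in case (F5)}

Call a simple $\cH$-module $N$ {\bf admissible} if, for some homogeneous $0\ne v\in N$, the chain
\begin{equation}\label{chain}
Uv\supset UM_sv\supset UM_s^2v\supset\cdots
\end{equation}
in $W(N)$ stabilizes. Here $U$ is not localized. We write $\soc$ for the socle over $\g$.

\begin{prop}\label{socle}
A simple $\cH$-module $N$ is admissible if and only if $\soc W(N)\ne0$. In that case the socle is the stable term of \eqref{chain}, for every choice of $v$. The map $N\mapsto\soc W(N)$ is a bijection from the isomorphism classes of admissible simple $\cH$-modules to those of simple smooth $\g$-modules $W$ of order $s$ with $W^\fu\ne0$.
\end{prop}

\begin{proof}
If $W'$ is a nonzero $\g$-submodule of $W(N)$, then $\bigcup_nM_s^{-n}W'$ is a $\cU$-submodule, so it equals $W(N)$. Thus $W'$ contains a term of \eqref{chain}. It follows that a simple $\g$-submodule exists exactly when the chain stabilizes, and that it is then the stable term. This submodule has order $s$, contains a vector $M_s^nv$ killed by $\fu$, and has localization $W(N)$. So it determines $N$.

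Conversely, let $W$ be simple and smooth of order $s$, with $W^\fu\ne0$. Since $M_s$ is injective on $W$, the module $W$ embeds in $\cU\otimes_UW$. Every nonzero $\cU$-submodule of the latter meets $W$, so $\cU\otimes_UW$ is simple. It contains nonzero vectors killed by $J$. By Proposition \ref{skr}, it is isomorphic to $W(N)$ for a simple $N$, and $W$ is its socle.
\end{proof}

\section{Classification of simple smooth $\g$-modules}

\subsection{The main theorem}

\begin{lemm}\label{exist}
Let $W$ be a simple smooth module of order $s$.
\begin{itemize}
\item[(a)] If $T\subset\cM$ is a finite set of elements acting locally nilpotently, then $W^{T\cup\fu_{s,q}}\ne0$ for all large $q$.
\item[(b)] If $s=0$, there is exactly one $h\in\cc$ such that $M_0-h$ is locally nilpotent on $W$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) By Lemma \ref{dich}, some homogeneous $v\ne0$ is killed by $T$ and by all $M_n$ with $n>s$. The $Q_r$ with $r>s/2$ preserve the space of such vectors. On it they anticommute and have square zero, and all but finitely many of them kill $v$. So a product of them sends $v$ to a nonzero vector killed by all of them. By smoothness, this vector is killed by $L_n$ for large $n$.

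(b) Uniqueness is clear. Suppose that no such $h$ exists. By (a) and Lemma \ref{dich}(a), for large $q$ the space $V=W^{\fu_{0,q}}$ is nonzero and regular of kind (F2). By Theorem \ref{ind}, $V$ is simple. But $M_0$ is central in $\fa_{0,q}$, so it acts on $V$ as a scalar. This is a contradiction.
\end{proof}

We are now ready to state the main result.

\begin{theo}\label{main}
Let $c_1,c_2\in\cc$. Up to isomorphism, the simple smooth $\g$-modules of central charge $(c_1,c_2)$ are exactly the following.
\begin{enumerate}
\item[(i)] Family {\rm(F0)}, for $c_2=0$: the simple smooth Virasoro modules of central charge $c_1$, with $\fn$ acting as zero.
\item[(ii)] Families {\rm(F1)--(F3)}: the modules $\Ind V$, where $V$ is a simple regular $\fa_{s,q}$-module as in Definition \ref{reg}.
\item[(iii)] Family {\rm(F4)}, for $c_2\ne0$: the modules $W(N)$, where $q\ge p\ge1$ and $N$ is any simple module over $\cA_{q-1}\otimes U(\sll)$.
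\item[(iv)] Family {\rm(F5)}, for $c_2=0$: the modules $\soc W(N)$, where $k\ge1$, $q\ge0$ and $N$ is an admissible simple module over $\cA_q\otimes\cC_k$.
\end{enumerate}
The families are disjoint, and the integers $s,p,k$ are determined by the module. In {\rm(ii)--(iv)} one can arrange that either $q$ has the least value allowed, or $L_q$ acts injectively on $V$, respectively $N$. With this normalization, $q$ and the isomorphism class of $V$ or $N$ are also determined by the module.
\end{theo}

\begin{proof}
The listed modules are simple and smooth by Theorem \ref{ind} and Propositions \ref{skr} and \ref{socle}. By Lemma \ref{dich}(a), they satisfy the conditions in the table of Section 1. These conditions are mutually exclusive and determine $s$, $p$ and $k$.

Let $W$ be a simple smooth module with $\fn W\ne0$, of order $s$. By Lemmas \ref{dich}(a) and \ref{exist}(b), it satisfies one of the conditions (F1)--(F5) of that table. For each allowed $q$, define $W_q$ as follows.
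\begin{itemize}
\item In (F1), (F2) and (F5), put $W_q=W^{\fu_{s,q}}$.
\item In (F3), let $W_q$ be the space killed by $\fu_{0,q}$ and $M_0-h_p$, or its even part if $p$ is odd.
\item In (F4), put $W_q=W^J$.
\end{itemize}

We claim that $W_q\ne0$ for large $q$. This is Lemma \ref{exist}(a), except in (F3) and (F4) with $p$ odd. There the lemma gives a homogeneous $v\ne0$ killed by $I_0$, by the $Q_r$ with $r>0$, and in (F4) by $S$. By Lemma \ref{res}(c), the same operators kill $Rv$, and $R^2v=Sv$. In (F3), both $v$ and $Rv$ are nonzero, and one of them is even. In (F4), one of them is nonzero and killed by $R$. Smoothness now proves the claim.

In (F1)--(F3), $W_q$ is a regular $\fa_{s,q}$-module. So Theorem \ref{ind} and Propositions \ref{skr} and \ref{socle} show that $W$ occurs in the list with the parameter $q$ if and only if $W_q\ne0$, and that $V$ or $N$ is then unique. This module is $W_q$ itself, except in (F5), where it is $\bigcup_nM_s^{-n}W_q$.

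Finally, if $q-1$ is allowed, then $W_{q-1}$ is the kernel of $L_q$ on $W_q$. In (F5), $L_q$ commutes with $M_s$ on $N$. Hence the normalization selects exactly the least allowed $q$ with $W_q\ne0$.
\end{proof}

\begin{rema}
Delete the generators $Q_r$, the element $R$ and all parity conditions from the statements and proofs above. The result is the same classification for the Lie algebra $W(2,2)=\g_{\bar0}$.
\end{rema}

\subsection{Examples}

In the first two examples we are in family (F4) with $q=p$. We take $N=\cc[X_1,\dots,X_{p-1}]\otimes N_0$, where $N_0$ is a simple weight module over $\sll$. Then $W(N)$ is simple, and $L_0=\ell+\sum_jjX_j\partial_j$ is diagonalizable on $N$, hence on $W(N)$.

\subsubsection{Highest weight modules}
If $e$ kills a nonzero vector of $N_0$, then $W(N)$ is a highest weight module. The decomposition $W(N)=N_3$ gives
\[
\operatorname{tr}_{W(N)}z^{L_0}=\bigl(\operatorname{tr}_{N_0}z^{\ell}\bigr)\,\frac{(1-z^p)^2}{(1+z^{p/2})^{\varepsilon}}\,\prod_{n\ge1}\frac{1+z^{n-1/2}}{(1-z^n)^2},
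\]
where $\varepsilon=1$ for odd $p$ and $\varepsilon=0$ for even $p$. These are the characters found in \cite{JLPZ}. The atypical highest weights of that paper correspond to the finite-dimensional modules $N_0$. By \eqref{sl2}, they form an arithmetic progression with difference $-p/2$.

\subsubsection{Modules that do not come from induction}

\begin{coro}\label{dense}
Suppose that $e$ acts injectively on $N_0$. Then the simple smooth module $W(N)$ has no simple $\fp_{0,q'}$-submodule for any $q'\in\nn$. In particular, it is not a highest weight module, and it is not a quotient of a module induced from a simple $\fp_{0,q'}$-module.
\end{coro}

\begin{proof}
Let $V$ be such a submodule. The $M_n$ with $n>0$ span an ideal of $\fp_{0,q'}$ and have a common null vector in $V$. So they kill $V$, and $V\subset N_2$ by \eqref{kernels}.

Fix an eigenvalue $\mu$ of $\ell$ on $N_0$. Let $N_0^{(i)}$ be the sum of the $\ell$-eigenspaces with eigenvalues $\mu+jp$, $j\le i$. The spaces
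\[
N_2^{(i)}=U(\fn)\bigl(\cc[X_1,\dots,X_{p-1}]\otimes N_0^{(i)}\bigr),\qquad i\in\z,
\]
form an increasing chain of $\fb$-submodules with union $N_2$ and intersection $0$. Hence $V$ embeds in some $N_2^{(i)}/N_2^{(i-1)}$. The eigenvalues of $L_0$ on this quotient lie in $\mu+ip+\frac12\nn$, so $\g_+$ kills some $0\ne v\in V$. By \eqref{kernels}, $v\in N$. Then $ev=0$, which contradicts the hypothesis.
\end{proof}

\subsubsection{Admissibility in family (F5)}
Let $N$ be a simple $\cH$-module, and suppose that some homogeneous $0\ne v\in N$ lies in $U(\fa_{s,q})M_sv$, where $U(\fa_{s,q})$ is not localized. Since $M_s$ is normal in this algebra, $UM_s^nv=Uv$ for all $n\in\z$. So $N$ is admissible, and $W(N)$ itself is a simple $\g$-module. This applies whenever $M_s$ has an eigenvector in $N$. An example is $N=\cc[X_1,\dots,X_q]\otimes\cc[\ell]$, with $f=0$ and $t\cdot g(\ell)=g(\ell-2k)$.

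Admissibility is not automatic. Let $q=0$ and $N=\cc[t^{\pm1}]$, with $f=0$ and $\ell\cdot t^n=2kn\,t^n$. Each $t^n$ generates a highest weight $\g$-module whose least $L_0$-eigenvalue is $2kn$. So the chain \eqref{chain} is strictly decreasing.

\end{document}
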